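# Complex ∨-Systems and Simplicial Arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ∨-systems without any positivity assumption. We prove that the line arrangement of every complex ∨-system of rank three satisfies Melchior's equality, the combinatorial form of simpliciality. The proof turns the WDVV equations into a map to the del Pezzo threefold of degree five. It follows that ∨-systems with real hyperplanes and complex multiplicities are simplicial, and that the irreducible ones have finitely many combinatorial types in each rank n ≥ 3. For n > 3 these two statements require a regularity condition. We also show that an irreducible complex ∨-system of rank at least three is determined by its hyperplanes and the lengths of its covectors, and we describe all complex ∨-systems on the arrangement of a real one.

## 1 Introduction

Veselov introduced ∨-systems [18] to describe the solutions

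$$F=\sum_{\alpha\in\mathcal A}\alpha(x)^2\log\alpha(x)$$

of the WDVV equations. Feigin and Veselov showed that this class is closed under restrictions and extended the theory to complex spaces [7, 8]. The complex setting cannot be avoided. It contains the systems related to Lie superalgebras. It also contains the rational limits $\{\sqrt{c_\alpha}\,\alpha\}$ of Feigin's trigonometric ∨-systems [6], where the hyperplanes are real but the multiplicities $c_\alpha$ are complex.

The basic question is which arrangements carry ∨-systems. All known irreducible examples of rank at least three live on Coxeter arrangements and their restrictions, and it is conjectured in [9] that the arrangement is always free.

General results were obtained recently for *real* ∨-systems, that is, for real hyperplanes with positive multiplicities. De Borbon, Panov and Veselov [1] proved that their arrangements are simplicial, and described the real systems on a given arrangement by a polytope. De Borbon and Veselov [2] proved finiteness in each rank, and Panov [15] obtained an explicit bound in rank three. These works use the positivity of the canonical form, and the complex case is left open in [1]. For complex multiplicities even the angles of a chamber are undefined.

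In this paper we show that simpliciality does not depend on positivity. In rank three the WDVV equations give a family of planes of commuting symmetric 3×3 matrices. Such planes are parametrized by the quintic del Pezzo threefold [14, 12], whose tautological bundle satisfies $2c_1^2=5c_2$. We identify the pull-back of this bundle with a logarithmic tangent bundle of the arrangement. The relation then becomes Melchior's equality (Theorem 1). The link between the Chern slope 5/2 and simplicial line arrangements goes back to Hirzebruch [11].

In Section 3 we deduce simpliciality and finiteness for systems with real hyperplanes. In Section 4 we show that complex ∨-systems depend linearly on the squared lengths of their covectors.

## 2 Complex ∨-systems of rank three

Let $V\cong\mathbb C^n$, and let $\mathcal A\subset V^*$ be a finite set of pairwise non-collinear covectors. *We assume throughout that the form*

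$$(u,v)=\sum_{\alpha\in\mathcal A}\alpha(u)\alpha(v)$$

*is non-degenerate.* Let $\alpha^\vee$ be the vector dual to $\alpha$, and put

$$(\alpha,\beta)=\alpha(\beta^\vee),\qquad a_\alpha=(\alpha,\alpha),\qquad P_\alpha=\alpha^\vee\otimes\alpha .$$

The operators $P_\alpha$ are self-adjoint, have rank one and trace $a_\alpha$, and sum to the identity. We allow $a_\alpha=0$.

A *flat* is a subspace $W\subset V^*$ spanned by covectors from $\mathcal A$. We write $W^\vee\subset V$ for the corresponding subspace of vectors and put $P_W=\sum_{\alpha\in\mathcal A\cap W}P_\alpha$. A two-dimensional flat is called a *plane*. It is *double* if it contains exactly two covectors from $\mathcal A$, and *multiple* otherwise.

**Definition 1** ([18, 8]). The set $\mathcal A$ is a ∨-system if, for every plane $\Pi$ and every $\alpha\in\mathcal A\cap\Pi$, the vector $\alpha^\vee$ is an eigenvector of $P_\Pi$.

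Thus the two covectors in a double plane are orthogonal. For a multiple plane, $P_\Pi$ acts on $\Pi^\vee$ as the scalar $\nu_\Pi=\frac12\sum_{\alpha\in\Pi}a_\alpha$. Introduce the logarithmic form

$$\Omega=\sum_{\alpha\in\mathcal A}P_\alpha\,\frac{d\alpha}{\alpha}.$$

The ∨-conditions are equivalent to the WDVV equations in the form (see [9, Section 2])

$$[\Omega(\xi),\Omega(\eta)]=0,\qquad \xi,\eta\in V. \tag{1}$$

Let $n_\alpha$ be the number of multiple planes containing $\alpha$, and write $\beta\sim\alpha$ if $\alpha,\beta$ span a double plane. Applying $\sum P_\beta=\mathrm{Id}$ to $\alpha^\vee$ gives $1=a_\alpha+\sum(\nu_\Pi-a_\alpha)$, summed over the multiple planes $\Pi\ni\alpha$. Together with the trace of $\sum P_\beta=\mathrm{Id}$, this yields the linear relations known from the real case [1]:

$$\sum_{\alpha}a_\alpha=n,\qquad (n_\alpha-1)a_\alpha+\sum_{\beta\sim\alpha}a_\beta=n-2. \tag{2}$$

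In the rest of this section $n=3$. The hyperplanes $H_\alpha=\ker\alpha$ form an arrangement of $N=|\mathcal A|$ lines in $\mathbb P(V)$. Its intersection points correspond to the planes $\Pi$. Let $t_m$ be the number of points lying on exactly $m$ lines.

**Theorem 1.** *For every complex ∨-system of rank three,*

$$t_2=3+\sum_{m\ge4}(m-3)\,t_m. \tag{3}$$

Arrangements with this property are called combinatorially simplicial [4]. We need two lemmas.

Let $S$ be the five-dimensional space of traceless self-adjoint operators on $V$. We identify it with the space of self-adjoint operators modulo scalars. Let $Z\subset\mathrm{Gr}(2,S)$ be the variety of commutative two-dimensional subspaces, and let $U$ be the tautological bundle on it. The variety $Z$ is classical [14, 12], and we include a proof of the fact we need.

**Lemma 1.** *The relation $2c_1(U)^2=5c_2(U)$ holds in $H^4(Z,\mathbb Q)$.*

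**Proof.** The commutator of two self-adjoint operators lies in $\mathfrak{so}(V)$. So $Z$ is cut out in the Plücker embedding by the three-dimensional space of skew forms

$$\omega_R(X,X')=\operatorname{tr}R[X,X']=\operatorname{tr}[R,X]X',\qquad R\in\mathfrak{so}(V).$$

If this intersection were not transversal at some point, the corresponding two-dimensional subspace would lie in the kernel of some $\omega_R$ with $R\ne0$. This kernel is the centralizer of $R$ in $S$. It is one-dimensional, because $S$ is the irreducible five-dimensional representation of $\mathfrak{so}(V)\cong\mathfrak{sl}_2$. Hence $Z$ is a smooth threefold.

By the Lefschetz theorem, $H^2(Z,\mathbb Q)$ is spanned by the Schubert class $\sigma_1=-c_1(U)$. On $\mathrm{Gr}(2,5)$ we have $c_2(U)=\sigma_{11}$, $\sigma_1^6=5$ and $\sigma_1^4\sigma_{11}=2$. Therefore $(2c_1^2-5c_2)\,\sigma_1=0$ on $Z$, and the claim follows by Poincaré duality. ∎

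The second lemma controls the degenerations which cannot occur for real systems. Let $\Pi$ be a plane containing $m$ covectors from $\mathcal A$, and let $x_0\neq0$ be a vector annihilated by $\Pi$. Define a symmetric trilinear form $\tau$ and operators $T(\xi)$ by

$$\tau(\xi,\eta,\zeta)=(T(\xi)\eta,\zeta)=\sum_{\beta\notin\Pi}\frac{\beta(\xi)\beta(\eta)\beta(\zeta)}{\beta(x_0)} .$$

Note that $T(x_0)=\mathrm{Id}-P_\Pi$. For a vector $u$ lying on none of the $H_\alpha$, $\alpha\in\Pi$, put

$$B_u(\eta)=\sum_{\alpha\in\Pi}\frac{\alpha(\eta)}{\alpha(u)}\,P_\alpha .$$

**Lemma 2.** *Let $m\ge4$. Then $(x_0,x_0)\ne0$. If moreover $\nu_\Pi=0$, then $P_\Pi=0$, $m=4$, and $B_u(\eta)\ne0$ for any linearly independent $u,\eta\in\Pi^\vee$ for which it is defined.*

**Proof.** We first claim that

$$\tau(u,u,\alpha^\vee)=0\qquad\text{if }\alpha\in\mathcal A\cap\Pi,\quad \alpha(u)=0. \tag{4}$$

Split the sum defining $\tau$ according to the planes $\Pi'\ne\Pi$ containing $\alpha$. Both $u$ and $x_0$ lie in $H_\alpha$, so the ratio $\beta(u)/\beta(x_0)$ is the same for all $\beta\ne\alpha$ in $\Pi'$. The contribution of $\Pi'$ is therefore a multiple of $(P_{\Pi'}\alpha^\vee,u)$, which is zero.

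Suppose that $(x_0,x_0)=0$. Then $x_0\in\Pi^\vee=x_0^\perp$. Since $P_\Pi x_0=0$, the operator $P_\Pi$ vanishes on $x_0^\perp$. Choose a basis $x_0,e,f$ whose only non-zero products are $(x_0,f)=(e,e)=1$. For $u=u_1e+u_2f$ put $u^\perp=u_2e-u_1x_0$. This vector is orthogonal to $u$ and $x_0$, so it is proportional to $\alpha^\vee$ when $\alpha\in\Pi$ and $\alpha(u)=0$.

By (4), the binary cubic $\tau(u,u,u^\perp)$ has $m\ge4$ distinct zeros, so it vanishes identically. But its value at $u=e$ is

$$-\tau(e,e,x_0)=-((\mathrm{Id}-P_\Pi)e,e)=-1.$$

This contradiction proves the first statement.

We may now assume that $(x_0,x_0)=1$, so that $V=\mathbb Cx_0\oplus\Pi^\vee$. Let $J$ be the rotation of $\Pi^\vee$ through a right angle. By (4), the cubic $\tau(u,u,Ju)$ vanishes identically on $\Pi^\vee$. Hence $\tau(u,u,u)$ is invariant under $SO(\Pi^\vee)$. This group contains $-1$, so $\tau$ vanishes on $\Pi^\vee$.

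Let $\nu_\Pi=0$. Then $P_\Pi=0$, and for $\xi,\eta\in\Pi^\vee$ we have

$$T(\xi)x_0=\xi,\qquad T(\xi)\eta=(\xi,\eta)\,x_0. \tag{5}$$

Thus $[T(\eta),T(u)]$ acts on $\Pi^\vee$ by $\xi\mapsto(u,\xi)\eta-(\eta,\xi)u$. It is non-zero for independent $u,\eta$.

At the point $x=x_0+tu$ we have

$$\Omega(\eta)=t^{-1}B_u(\eta)+T(\eta)+O(t),\qquad \Omega(u)=T(u)+tC+O(t^2)$$

for some operator $C$, since $B_u(u)=P_\Pi=0$. The constant term of (1) reads

$$[T(\eta),T(u)]+[B_u(\eta),C]=0.$$

Hence $B_u(\eta)\ne0$.

Finally, the trilinear form $\sum_{\alpha\in\Pi}\alpha^{\otimes3}/\alpha(u)$ on $\Pi^\vee$ has $u$ in its kernel. So it equals $\varphi(u)\,(Ju,\cdot)^{\otimes3}$, where $\varphi$ is a homogeneous rational function of degree $-4$. This function has simple poles on the $m$ lines $\alpha(u)=0$ and no other poles. We have just shown that it has no zeros. Therefore $m=4$. ∎

We call an intersection point *null* if $m\ge4$ and $\nu_\Pi=0$.

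**Proof of Theorem 1.** Let $Y$ be the blow-up of $\mathbb P(V)$ at all points of multiplicity at least three. Let $D$ be the sum of the proper transforms of the lines and of all exceptional curves. Let $D'$ be obtained from $D$ by omitting the exceptional curves over the null points. Both divisors have normal crossings. Put $\mathcal T=T_Y(-\log D')$.

The value of $\Omega$ on the Euler field is the identity. So, modulo scalars, $\Omega$ descends to a logarithmic form on $(Y,D)$ with values in $S$. We claim that it defines a homomorphism

$$\Omega:\mathcal T\longrightarrow S\otimes\mathcal O_Y \tag{6}$$

which is injective on every fibre.

*Points outside the exceptional curves.* If $x$ lies on no line, then $\Omega(\xi)x=\xi$. So $\Omega(\xi)$ is scalar only when $\xi$ is proportional to $x$.

Let $x$ lie on exactly one hyperplane $H_\alpha$. A logarithmic tangent vector to $V$ at $x$ is mapped to

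$$cP_\alpha+\sum_{\beta\ne\alpha}\frac{\beta(\eta)}{\beta(x)}P_\beta,\qquad c\in\mathbb C,\quad\eta\in H_\alpha .$$

This operator sends $x$ to $\eta$. If it is scalar, then $\eta$ is proportional to $x$, and after subtracting a multiple of the Euler field we have $\eta=0$. Then $c=0$, because $P_\alpha$ has rank one.

At a double point, a frame of $\mathcal T$ is mapped to $P_\alpha,P_\beta$. These operators are independent and annihilate $x$, so they are independent modulo scalars.

*Points on an exceptional curve.* Let $\Pi$ and $x_0$ be as above. Choose a complement to $\mathbb Cx_0$, equal to $\Pi^\vee$ if $m\ge4$. Near a given point of the curve we use coordinates $(t,s)$ defined by $x=x_0+t(u+s\eta)$, where $u,\eta$ is a suitable basis of this complement. At $t=s=0$,

$$\Omega(t\partial_t)=P_\Pi,\qquad
\begin{cases}\Omega(\partial_s)=B_u(\eta)&\text{if }\alpha(u)\neq0\text{ for all }\alpha\in\Pi,\\ \Omega(s\partial_s)=P_\alpha&\text{if }\alpha(u)=0,\ \alpha\in\Pi.\end{cases}$$

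Denote the second operator by $B$ in both cases. Both $P_\Pi$ and $B$ annihilate $x_0$. So, if the point is not null, it suffices to check that they are linearly independent.

- If $m=3$, this follows from the independence of the three operators $P_\alpha$, since the ratios $\alpha(\eta)/\alpha(u)$ are distinct.
- If $m\ge4$ and $\nu_\Pi\ne0$, then $P_\Pi u=\nu_\Pi u$ and $B_u(\eta)u=\nu_\Pi\eta$. Also, $P_\Pi$ has rank two while $P_\alpha$ has rank one.

If the point is null, then $P_\Pi=0$. Hence $\Omega(\partial_t)$ is regular, with value $T(u)$, and (6) is well defined. Suppose that $cT(u)+c'B$ is scalar. Applying it to $x_0$ and using (5), we see that $c$ and the scalar both vanish. Since $B\ne0$ by Lemma 2, also $c'=0$. The claim is proved.

By (1), the image of every fibre of (6) is commutative. We obtain a morphism $f:Y\to Z$ with $f^*U\cong\mathcal T$. Lemma 1 gives

$$2(K_Y+D')^2=5\,e(Y\setminus D'), \tag{7}$$

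where $e$ is the Euler characteristic.

For the exceptional curve $E$ over a null point we have $E^2=-1$ and, by Lemma 2, $(K_Y+D)\cdot E=m-2=2$. Omitting $E$ therefore decreases $(K_Y+D)^2$ by 5, and it decreases the Euler characteristic of the complement by 2. The exceptional curves are disjoint, so (7) also holds with $D$ in place of $D'$.

Using $N(N-1)=\sum m(m-1)t_m$, we find

$$(K_Y+D)^2=(N-3)^2-\sum(m-2)^2t_m=9-5N+\sum(3m-4)t_m,$$

$$e(Y\setminus D)=3-2N+\sum(m-1)t_m ,$$

where the sums are over $m\ge2$. Substitution gives $3+\sum(m-3)t_m=0$, which is (3). ∎

**Remark 1.** The non-degeneracy of the canonical form is essential. The ten vectors $e_j\pm e_k$, $i(e_1\pm e_2\pm e_3)$ form a complex Euclidean ∨-system with zero canonical form [9]. Here $t_2=15$ and $t_3=10$, and there are no other intersection points, so (3) fails.

## 3 Systems with real hyperplanes

We say that $\mathcal A$ has *real hyperplanes* if, in some coordinates, every $\alpha$ is a complex multiple of a real covector. The canonical form need not be real. The arrangement is *simplicial* if all its real chambers are simplicial cones.

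For a flat $W$, each $\alpha^\vee$ with $\alpha\in\mathcal A\cap W$ is an eigenvector of $P_W$. This follows by summing over the planes in $W$ through $\alpha$. So if $\mathcal A\cap W$ is irreducible, then $P_W$ acts on $W^\vee$ as the scalar

$$\nu_W=\frac1{\dim W}\sum_{\alpha\in\mathcal A\cap W}a_\alpha .$$

In general, the irreducible components of $\mathcal A\cap W$ are mutually orthogonal, and $P_W$ acts on each of them by its own scalar.

**Definition 2.** A ∨-system is *regular* if $\nu_W\ne0$ for all non-zero irreducible flats $W$. Equivalently, $P_W$ is invertible on $W^\vee$ for all flats $W$.

For example, $\mathcal A$ is regular if all $a_\alpha$ have positive real part. A generic member of any irreducible family containing a real system is also regular.

**Theorem 2.** *Let $\mathcal A$ be a complex ∨-system with real hyperplanes. If $\mathcal A$ has rank three or is regular, then its arrangement is simplicial.*

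**Proof.** Rank at most two is trivial. In rank three, let $p_k$ be the number of $k$-gons in $\mathbb{RP}^2$. Euler's formula gives Melchior's identity [13]

$$\sum_{m\ge2}(3-m)t_m=3+\sum_{k\ge3}(k-3)p_k .$$

So Theorem 1 says that all regions are triangles.

Next we check that regularity is preserved by passing to subsystems and restrictions (cf. [7, 8]), and that no hyperplane is lost in a restriction.

Let $W$ be a flat. A vector of $W^\vee$ orthogonal to $W^\vee$ is annihilated by $P_W$, so the form is non-degenerate on $W^\vee$. The canonical form of $\mathcal A\cap W$ on $W^\vee$ is $(P_W\,\cdot,\cdot)$, and its operators are $P_W^{-1}P_\alpha$. On each irreducible component these differ from the $P_\alpha$ by a common non-zero factor. Hence $\mathcal A\cap W$ is a regular ∨-system.

Let $H=H_\alpha$, so that $V=H\oplus\mathbb C\alpha^\vee$. For a plane $\Pi\ni\alpha$, the operator $P_\Pi$ preserves this decomposition. By regularity, its restriction to $H$ has rank one. So it equals $\gamma_\Pi^\vee\otimes\gamma_\Pi$ for a non-zero covector $\gamma_\Pi$ defining the corresponding hyperplane of $H$. These restrictions sum to the identity, so the canonical form of $\{\gamma_\Pi\}$ is the restriction of $(\cdot,\cdot)$.

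The operator attached to the flat of $\{\gamma_\Pi\}$ coming from a flat $W\ni\alpha$ is $P_W|_H$. It is invertible on $W^\vee\cap H$, and it commutes with $P_\Pi|_H$ for $\alpha\in\Pi\subset W$. Thus $\mathcal A^H=\{\gamma_\Pi\}$ is a regular ∨-system whose arrangement is the full restriction to $H$.

Now let $n\ge4$. By induction, all restrictions to hyperplanes and all subsystems of rank $n-1$ are simplicial. A cross-section of a chamber is therefore a polytope whose facets and vertex figures are all simplices. A polytope of dimension at least three which is both simplicial and simple is a simplex. ∎

By Deligne's theorem [5], the complement of the complexification of a simplicial arrangement is a $K(\pi,1)$ space. So this holds for all systems in Theorem 2.

**Remark 2.** Let $\{\alpha,c_\alpha\}$ be a trigonometric ∨-system with complex multiplicities. By [6, Proposition 1], the function $\sum c_\alpha\alpha(x)^2\log\alpha(x)$ satisfies the WDVV equations. After combining collinear terms and omitting those which cancel, we get a ∨-system with real hyperplanes. Theorem 2 applies to it when it has rank three or is regular.

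Join two covectors by an edge if they span a multiple plane. This graph is connected if and only if $\mathcal A$ is irreducible. Indeed, different connected components are orthogonal, so their spans form a direct sum. The converse is clear. We will use the following consequence.

(∗) *If $\mathcal A$ is irreducible and $n\ge3$, then every multiple plane lies in an irreducible flat of dimension three.*

Such a flat is spanned by the given plane and another multiple plane sharing a covector with it.

**Theorem 3.** *Irreducible complex ∨-systems of rank three with real hyperplanes have finitely many combinatorial types. The same holds for the regular ones in each rank $n\ge4$.*

**Proof.** It suffices to bound $N=|\mathcal A|$. For $n=3$ we follow the scheme of [2, Section 5], replacing the steps which use positivity.

Let $d_\alpha$ be the number of double points on the line $H_\alpha$. The $d_\alpha$ lines meeting it at these points all pass through the point $[\alpha^\vee]$. The points $[\alpha^\vee]$ are distinct, so Theorem 1 gives

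$$2t_2=\sum_\alpha d_\alpha\le3N+\sum_{m\ge4}(m-3)t_m=3N+t_2-3 .$$

Thus $t_2\le3N-3$. Panov and Tahar [16, Theorem 1.5] proved that, for any $K$, there are only finitely many combinatorial types of simplicial arrangements with $t_2\le KN$ outside the three infinite families of [10]. The first family consists of near-pencils, which are reducible. We exclude the large members of the other two.

The second family consists of the sides and symmetry axes of a regular $m$-gon. Let $m\ge5$. Suppose that an axis $h$ passes through the midpoints of $d\le2$ sides $s$. The relations (2) for these lines are

$$(m-2)a_s+a_h=1,\qquad \frac{m-d}2\,a_h+\sum_s a_s=1 .$$

They give $a_h=2/m$ for all axes and $a_s=1/m$ for all sides. At a triple point formed by an axis $h$ and two sides $s,s'$ we get $\nu_\Pi=a_h$. Hence

$$(s,h)s^\vee+(s',h)s'^\vee=(\nu_\Pi-a_h)h^\vee=0.$$

So $h$ is orthogonal to $\Pi$, and in particular to itself. This contradicts $a_h\ne0$.

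The third family consists of the sides and axes of a regular $2m$-gon, together with the line at infinity. Let $m\ge4$, and let $c$ be the value of $a_\alpha$ for the line at infinity. This line has $m$ multiple points and meets $m$ of the axes at double points. For each of these axes $h$, with $d=d(h)\le2$ as before, the relations (2) give

$$a_h=\frac1m-\frac{(2m-2)\,c}{m\,(2m-2-d)} .$$

The relation for the line at infinity is $(m-1)c+\sum a_h=1$, summed over these axes. Since $(2m-2)/(2m-2-d)<m-1$, it forces $c=0$. But if $a_\alpha=0$, then $[\alpha^\vee]$ lies on $H_\alpha$, so $d_\alpha\le1$. This is a contradiction, and the case $n=3$ is proved.

Let $n\ge4$. By (∗) and the case $n=3$, every plane contains at most $M$ covectors, where $M$ is an absolute constant. Choose $\alpha$ whose removal leaves the graph above connected, for instance a leaf of a spanning tree. Put $H=H_\alpha$.

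Two other covectors spanning a multiple plane become proportional on $H$, or span a multiple plane of $\mathcal A^H$. So $\mathcal A^H$ is irreducible. It is also regular, and $N\le1+(M-1)|\mathcal A^H|$. The statement follows by induction. ∎

## 4 Dependence on the lengths of covectors

In this section we assume neither regularity nor reality. Let $\Delta$ be the arrangement of an irreducible complex ∨-system of rank $n\ge3$, and fix equations $\ell_H$ of its hyperplanes.

Let $\mathcal L$ be the vector space of all collections of operators $P_H=v_H\otimes\ell_H$, $v_H\in V$, satisfying the following conditions:

1. $\ell_{H'}(v_H)=0$ whenever $\ell_H,\ell_{H'}$ span a double plane.
2. For every multiple plane $\Pi$ and every $\ell\in\Pi$,
$$\ell\circ\sum_{\ell_H\in\Pi}P_H=\frac12\Big(\sum_{\ell_H\in\Pi}\operatorname{tr}P_H\Big)\,\ell .$$

Every ∨-system with arrangement $\Delta$ defines an element of $\mathcal L$.

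For real arrangements of rank three, the next statement is equivalent to [2, Proposition 6.6]. We use the same idea, with Hirzebruch's inequality in place of Melchior's.

**Proposition 1.** *An element of $\mathcal L$ is determined by the traces $\operatorname{tr}P_H$.*

**Proof.** Assume that all traces vanish, that is, $v_H\in H$ for all $H$. We must show that all $v_H$ are zero.

Let first $n=3$, and suppose that the set $\Sigma$ of lines with $v_H\ne0$ is non-empty. Call an intersection point $p$ of $\Delta$ *poor* if it lies on at most three lines of $\Sigma$.

For a line $H$ through $p$, the operator induced by $P_H$ on the two-dimensional space $V/p$ is nilpotent and annihilates $H/p$. By conditions 1 and 2, these operators sum to zero. Up to three non-zero nilpotent $2\times2$ matrices with distinct kernels are linearly independent. So if $p$ is poor, then $v_H\in p$ for all $H$ through $p$. Hence each line of $\Sigma$ contains at most one poor point. This is impossible in each of the following cases.

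- *$|\Sigma|\le3$.* All intersection points are poor, and every line contains at least two of them.
- *$|\Sigma|\ge4$ and all lines of $\Sigma$ pass through a point $q$.* By irreducibility, at least two lines of $\Delta$ miss $q$. They meet some line of $\Sigma$ at two distinct points, which are poor.
- *$|\Sigma|\ge4$ and all lines of $\Sigma$ but one are concurrent.* The remaining line contains at least three poor points.
- *All other cases.* Hirzebruch's inequality [11] gives $t_2(\Sigma)+t_3(\Sigma)\ge|\Sigma|$. So there are at least $2|\Sigma|$ incidences between poor points and lines of $\Sigma$.

Now let $n>3$. It suffices to show that $\ell_{H'}(v_H)=0$ for all $H'\neq H$. For a double plane this is condition 1. A multiple plane lies in an irreducible three-dimensional flat $W$ by (∗). We apply the case $n=3$ to the operators $P_H$, $\ell_H\in W$, induced on the quotient of $V$ by the annihilator of $W$. ∎

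Let $\mathcal K$ be the complex affine space of solutions of (2). It depends only on the combinatorics of $\Delta$. We identify ∨-systems which differ by a common factor and by the signs of covectors.

**Theorem 4.** *An irreducible complex ∨-system of rank $n\ge3$ is determined by its arrangement $\Delta$ and the point $a=(a_\alpha)\in\mathcal K$. The operators $P_\alpha$ are affine functions of $a$.*

*If $\Delta$ carries a real ∨-system, then $\mathcal A\mapsto a$ is a bijection from the set of all complex ∨-systems with arrangement $\Delta$ onto a non-empty Zariski open subset of $\mathcal K$.*

**Proof.** Let $\mathcal L_1\subset\mathcal L$ be the affine subspace defined by $\sum P_H=\mathrm{Id}$. The derivation of (2), applied to $\ell_H\circ\sum P_{H'}$, shows that the traces define an affine map $\mathcal L_1\to\mathcal K$. It is injective by Proposition 1.

For an element of $\mathcal L_1$, consider the vector space $\mathcal G$ of symmetric forms $G:V\to V^*$ such that $Gv_H\in\mathbb C\ell_H$ for all $H$. The element comes from a ∨-system with arrangement $\Delta$ if and only if all $v_H$ are non-zero and $\mathcal G$ contains a non-degenerate form $G$.

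Necessity is clear. Conversely, write $Gv_H=c_H\ell_H$ with $c_H\ne0$. The covectors $\sqrt{c_H}\,\ell_H$ have canonical form $G$ and operators $P_H$. They satisfy the ∨-conditions by conditions 1 and 2.

In this situation $\dim\mathcal G=1$. Indeed, for $G'\in\mathcal G$ all the $v_H$ are eigenvectors of $G^{-1}G'$, so this operator is scalar by irreducibility. The operators $P_H$ therefore determine the system, which proves the first part.

Suppose that $\Delta$ carries a real ∨-system. By [1, Theorems 1.2 and 1.5], the points $a$ of the real ∨-systems with arrangement $\Delta$ fill a non-empty open subset of the real part of $\mathcal K$. This subset is Zariski dense in $\mathcal K$. Hence $\mathcal L_1\to\mathcal K$ is an isomorphism, and the closed condition $\mathcal G\ne0$ holds on all of $\mathcal K$.

The locus where $\dim\mathcal G=1$ is open, and the spaces $\mathcal G$ form a line bundle on it. Within this locus, the non-degeneracy of a generator of $\mathcal G$ and the conditions $v_H\ne0$ are open. By the criterion above, they define exactly the set of ∨-systems. ∎

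In particular, Theorem 4 describes all complex ∨-systems on irreducible Coxeter arrangements and their restrictions of rank at least three. For type $A_n$ it recovers the family $A_n(c)$ of [3], for which $a_{ij}=(c_i+c_j)/\sum_k c_k$. In rank three it shows that the arrangements in the catalogue [17] carry no complex ∨-systems outside the complexifications of the real families.

## 5 Concluding remarks

Our results do not give a full classification of complex ∨-systems, and they do not settle the freeness conjecture of [9]. We have not shown that the hyperplanes of an irreducible system of rank at least three are always real. Equality (3) alone does not imply this, since it also holds for the Hesse arrangement.

We have also not removed the regularity assumption from Theorems 2 and 3 for $n\ge4$. This would require an analogue of Lemma 2 for flats of higher dimension.

Finally, it would be interesting to know whether the arrangement of every irreducible complex ∨-system of rank at least three carries a real one. By Theorem 4, this would reduce the complex classification to the real one. For real hyperplanes in rank three, Theorem 3 leaves only finitely many combinatorial types to examine.
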